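\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand{\bn}{\mathbb{B}^{N}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\var}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Classification of the radial sign changing solutions of the Brezis-Nirenberg problem in the Hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the radial finite energy solutions of the Brezis-Nirenberg problem in the Hyperbolic space, in every dimension and for every $\la$ below the spectrum. If $N\le 6$, none of them changes sign. If $N\ge7$ and $\la>N(N-2)/4$, there is exactly one pair with any given number of nodes. We show that these solutions are nondegenerate and compute their Morse index. The method also shows that Ding's solutions of the Yamabe equation on the sphere are determined, up to sign, by their symmetry group and their number of nodal domains.
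\end{abstract}

\section{Introduction}

This article is concerned with the radial solutions of
\begin{equation}\label{BN}
-\Delta_{\bn}u-\la u=|u|^{2^*-2}u,\qquad u\in H^1(\bn),
\end{equation}
where $\bn$ is the Hyperbolic space of dimension $N\ge3$, $2^*=\frac{2N}{N-2}$ and $\la<\frac{(N-1)^2}{4}$.

Equation \eqref{BN} is the hyperbolic form of the problem of Brezis and Nirenberg \cite{BN}. Mancini and Sandeep \cite{MS} showed that a positive solution exists exactly when $N\ge4$ and
\begin{equation}\label{range}
\frac{N(N-2)}{4}<\la<\frac{(N-1)^2}{4},
\end{equation}
and that it is unique up to isometries. Its nondegeneracy was proved in \cite{GS2}. For $N\ge7$, a pair of radial sign changing solutions was found in \cite{BS}. Ganguly and Sandeep \cite[Theorems 1.1 and 1.3]{GS} then proved that there is no nontrivial solution for $\la\le\frac{N(N-2)}4$, and that there are infinitely many radial ones if $N\ge7$ and \eqref{range} holds. Nonradial solutions for $N\ge4$ were obtained recently in \cite{MM}.

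The solutions in \cite{GS} come from a compactness theorem and a minimax argument. This leaves two questions: is the restriction $N\ge7$ necessary, and what is the full set of radial solutions? We answer both.

\begin{theorem}\label{T1}
If $3\le N\le6$, then \eqref{BN} has no radial sign changing solution for any $\la<\frac{(N-1)^2}4$.
\end{theorem}

\begin{theorem}\label{T2}
Let $N\ge7$ and assume \eqref{range}. For every $k\ge0$, \eqref{BN} has exactly one radial solution $u_k$ with $u_k(0)>0$ and with $k$ zeros in the radial variable. The functions $\pm u_k$ are all the nontrivial radial solutions, and $u_k(0)$ increases to infinity with $k$.
\end{theorem}

\begin{theorem}\label{T3}
The solutions $u_k$ are nondegenerate: the kernel of $-\Delta_{\bn}-\la-(2^*-1)|u_k|^{2^*-2}$ in the whole space $H^1(\bn)$ has dimension $N$ and is generated by the hyperbolic translations. The Morse index of $u_k$ is $k(N+1)+1$.
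\end{theorem}

In a Euclidean ball, Atkinson, Brezis and Peletier \cite{ABP} excluded radial sign changing solutions for $4\le N\le6$ and small $\la$. Theorem \ref{T1} says that in $\bn$ this obstruction persists up to the bottom of the spectrum.

Uniqueness with a prescribed number of nodes was conjectured by Berestycki and Lions \cite{BL} for subcritical scalar field equations in $\mathbb R^N$. Tang \cite{T} proved it for the power nonlinearity and $N\ge3$, and Badalucco \cite{Ba} has recently obtained subcritical results on spherically symmetric manifolds, including $\bn$. See also \cite{Y} for Emden-Fowler equations under a monotonicity condition on the weight, and \cite{BGGV} for the shooting problem in $\bn$ with $\la=0$. We know of no earlier uniqueness result for sign changing solutions of \eqref{BN}.

Our main tool is a Riccati inequality for the linearized equation whose coefficients stay regular at the zeros and at the critical points of the solution (Lemma \ref{key}). It also applies to a second critical problem, the Yamabe equation
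\begin{equation}\label{Yam}
-\Delta_{\mathbb S^n}U+\tfrac{n(n-2)}4U=|U|^{\frac4{n-2}}U\quad\text{on }\mathbb S^n .
\end{equation}
Ding \cite{D} found infinitely many solutions invariant under $O(n_1)\times O(n_2)$, and Fern\'andez and Petean \cite{FP} showed that every number of nodal domains occurs. Neves and Pistoia \cite[Theorem B]{NP} proved uniqueness and invariant nondegeneracy for $n_1=n_2$ and two nodal domains, assuming that the solution is odd under the exchange of the factors. We settle the general case.

\begin{theorem}\label{T4}
Let $n_1,n_2\ge2$ and $n_1+n_2=n+1$. For every $k\ge0$, \eqref{Yam} has, up to sign, exactly one $O(n_1)\times O(n_2)$-invariant solution with $k+1$ nodal domains. It is nondegenerate in the space of invariant functions.
\end{theorem}

Theorem \ref{T4} follows from a result for subcritical exponents in $\bn$. That result overlaps with \cite{Ba}, and we claim no priority for the common range. For the application it is essential that $\la$ may reach the bottom of the spectrum.

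\begin{theorem}\label{T5}
Let $N\ge3$, $1<p<\frac{N+2}{N-2}$, $\la\le\frac{(N-1)^2}4$ and
\begin{equation}\label{star}
\la\le\la_*:=\frac{2\,((2N-3)p-3)}{(p-1)(p+3)},
\end{equation}
or let $(N,p,\la)=(2,5,\frac14)$. For every $k\ge0$, the equation $-\Delta_{\bn}u-\la u=|u|^{p-1}u$ has exactly one radial solution with $u(0)>0$, $k$ zeros and $u=O(e^{-(N-1)r/2})$. The linearized equation has no nontrivial radial solution with this decay.
\end{theorem}

For $N\ge 3$, condition \eqref{star} is automatic if $p\le\frac{N+3}{N-1}$ or $\la\le\frac{N(N-2)}4$. We do not treat the remaining subcritical parameters.

Section 2 reduces uniqueness to a property of the linearized equation. Section 3 contains the Riccati inequality and the subcritical case. Theorem \ref{T1} is proved in Section 4, the critical linearized equation is studied in Section 5, and the other theorems are deduced in Section 6. Section 5 uses bounds for twelve integrals of explicit elementary functions, which are listed in the Appendix. No differential equation is solved numerically.

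\medskip
\noindent{\bf Notations.} We write $r$ for the hyperbolic distance to the origin, $S=\sinh r$, $\rho=\frac{N-1}2$ and $\nu=\sqrt{\rho^2-\la}$.

\section{Asymptotic estimates}

In this section $N\ge2$, $p>1$ and $\la\le\rho^2$. For $a>0$ let $u=u(\cdot,a)$ solve
\begin{equation}\label{ode}
u''+(N-1)\coth r\,u'+\la u+|u|^{p-1}u=0,\qquad u(0)=a,\quad u'(0)=0,
\end{equation}
and let $\dot u=\partial_au$. If $f''+(N-1)\coth r\,f'+(\la+P)f=0$, then $\hat f=S^\rho f$ satisfies
\[
\hat f''=\big(\nu^2+\rho(\rho-1)S^{-2}-P\big)\hat f .
\]
If $P$ decays exponentially, standard asymptotic integration shows that every $f\not\equiv0$ is of one of two types:
\begin{itemize}
\item \emph{fast}: $\hat f\sim Ce^{-\nu r}$ and $\hat f'/\hat f=-\nu+O(e^{-\delta r})$ for some $\delta>0$;
\item \emph{slow}: $\hat f\sim Ce^{\nu r}$ and $\hat f'/\hat f\to\nu$ if $\nu>0$, while $\hat f\sim Cr$ and $r\hat f'/\hat f\to1$ if $\nu=0$.
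\end{itemize}
We call $u$ a \emph{bound state} if $u=O(e^{-\rho r})$. A bound state is fast. Radial functions in $H^1(\bn)$ are $O(e^{-\rho r})$ by \cite[Theorem 3.1]{BS}, so for $\la<\rho^2$ the bound states are exactly the solutions of \eqref{ode} in $H^1(\bn)$. We call a bound state \emph{transversal} if $\dot u/u\to-\infty$ as $r\to\infty$. In that case $\dot u$ is slow.

\begin{proposition}\label{shoot}
Suppose that every bound state is transversal. Then their initial values form an increasing sequence $a_0<a_1<\cdots$, possibly finite or empty, with no finite accumulation point. The number $n(a)$ of zeros of $u(\cdot,a)$ equals the number of indices $i$ with $a_i<a$. In particular $n(a_k)=k$.
\end{proposition}

\begin{proof}
The function $H=\frac12u'^2+\frac\la2u^2+\frac1{p+1}|u|^{p+1}$ satisfies $H'=-(N-1)\coth r\,u'^2$. Hence $u$ tends to a constant solution and $u'\to0$. Once $H<0$, $u$ has no further zero and is not a bound state.

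Fix $b>0$, and write $\bar u=u(\cdot,b)$ and $u=u(\cdot,a)$. If $H$ becomes negative for $\bar u$, then near $b$ the function $n$ is constant and there is no bound state. Otherwise $\bar u\to0$. Then, for $r_0$ large and $a$ close to $b$,
\begin{equation}\label{small}
\nu^2+\rho(\rho-1)S^{-2}-p|u|^{p-1}>-\frac1{4r^2}
\end{equation}
at every $r\ge r_0$ where $H\ge0$. For $\la>0$ this follows from the exponential stability of the zero solution. For $\la=0$ it holds because $H$ is small and decreasing. For $\la<0$ it holds because a passage from $|u|=\delta/2$ to $|u|=\delta$ with $H\ge0$ lowers $H$ by a fixed amount, for any small $\delta$.

By comparison with $\sqrt r$, as long as \eqref{small} holds, the property
\begin{equation}\label{grow}
r\hat f'/\hat f>1/2
\end{equation}
is preserved for $f=u$ and for $f=(u-\bar u)/(a-b)$. It implies that $|\hat f|/\sqrt r$ increases.

Suppose that $\bar u$ is not a bound state. Then $f=\bar u$ satisfies \eqref{grow} for large $r$. Indeed, for $\la>0$ it is slow, and for $\la\le0$ we have $\hat f'/\hat f\to\pm\nu$, where the minus sign is excluded. Hence for $a$ near $b$, $u$ satisfies \eqref{grow} at $r_0$, has no zero beyond $r_0$ and is not a bound state. So $n$ is constant near $b$. The same argument applies for small $a$, since $u/a$ converges locally to the spherical function, which is positive and slow. Thus for small $a$ we have $n(a)=0$ and there is no bound state.

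Finally let $\bar u$ be a bound state, say positive on $[r_0,\infty)$. For $r_0$ large, $S^\rho\bar u/\sqrt r$ decreases to $0$ there. By transversality, for $a$ near $b$ the quotient $f=(u-\bar u)/(a-b)$ is negative at $r_0$ and satisfies \eqref{grow} there. We have
\[
S^\rho u/\sqrt r=S^\rho\bar u/\sqrt r+(a-b)\hat f/\sqrt r .
\]
If $a<b$, it follows that $u$ has no zero beyond $r_0$. If $a>b$, the right side decreases as long as \eqref{small} holds, and \eqref{small} does hold while $0\le u\le\bar u$. So $u$ has exactly one zero beyond $r_0$. In neither case is $u$ a bound state. Thus $b$ is isolated among the bound states, and $n$ jumps by one just after $b$.
\end{proof}

We next remove the first order term, as in \cite{KL,KT}. Put
\[
\al=\frac{2(N-1)}{p+3},\qquad\beta=\frac{p-1}2\al,\qquad ds=S^{-\beta}dr,\qquad w=S^\al u,\qquad v=S^\al\dot u .
\]
With primes now denoting derivatives in $s$, and $Y=|w|^{p-1}$, we obtain
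\begin{equation}\label{normal}
w''+(G+Y)w=0,\qquad v''+(G+pY)v=0,
\end{equation}
where
\[
G=-A_0S^{2\beta-2}-A_\infty S^{2\beta},\qquad A_0=\al(\al+\beta-1),\qquad A_\infty=\al(\al+\beta)-\la=\nu^2-\frac{\beta^2}4 .
\]
We shall use the classical quantities
\[
E=w'^2+Gw^2+\tfrac2{p+1}Yw^2,\qquad M=w'v-wv',\qquad Q=w'v'-w''v,
\]
which satisfy
\begin{equation}\label{EMQ}
E'=G'w^2,\qquad M'=(p-1)Ywv,\qquad Q'=G'wv .
\end{equation}

\begin{lemma}\label{sturm}
For a bound state, $v$ has a zero in each nodal interval of $w$.
\end{lemma}

\begin{proof}
Otherwise, after changing signs, $w,v>0$ on a nodal interval. At its left end $M\ge0$; if this end is $r=0$, then $M$ vanishes there. So $M$ is positive and increasing. Since $(v/w)'=-M/w^2$ and $\int w^{-2}ds$ diverges at the right end, $v/w\to-\infty$, a contradiction.
\end{proof}

\section{A Riccati inequality}

The next lemma holds for any system \eqref{normal} with $G\in C^2$ and with $Y$ a positive constant multiple of $|w|^{p-1}$.

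\begin{lemma}\label{key}
Assume $E>0$. Let $m\in\{1,2\}$ and $1<p\le3+m$, and define
\begin{gather*}
D=(1+m)w'^2-ww''=E+mw'^2+\tfrac{p-1}{p+1}Yw^2,\\
2W=(4+m)E+m(2-m)w'^2+\tfrac{(p-1)(3+m-p)}{p+1}Yw^2,\\
\zeta=\frac{(1+m)w'v-wv'}{D},\qquad\Psi=E'-\frac{2Q}\zeta,\qquad\gamma=4-\frac{2W}D .
\end{gather*}
Then
\begin{equation}\label{frame}
(v,v')=\zeta\,(w',w'')+\frac QD\,\big(w,(1+m)w'\big),\qquad D\zeta'=\gamma Q-E'\zeta,
\end{equation}
and wherever $\zeta\ne0$,
\begin{equation}\label{ric}
\Psi'\le G''w^2+\frac{\Psi^2}W .
\end{equation}
\end{lemma}

\begin{proof}
The first identity in \eqref{frame} is immediate from the definitions. Let $K=(p-1-2m)Y-2mG$. From \eqref{normal},
\[
(D\zeta)'=mQ+Kwv,\qquad D'=Kww'+E',\qquad (4-m)D-Kw^2=2W .
\]
Substituting $v=w'\zeta+wQ/D$ gives $D\zeta'=(m+Kw^2/D)Q-E'\zeta$, which is the second identity. It also gives $Q'=G'ww'\zeta+E'Q/D$. Put $q=Q/\zeta$, so that $E'=\Psi+2q$. The terms $G'ww'$ cancel in $\Psi'$, and
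\[
\Psi'=G''w^2+\frac{2\gamma q^2-4E'q}{D}
=G''w^2-\frac{4\Psi q}D-\frac{4Wq^2}{D^2}
=G''w^2+\frac{\Psi^2}W-\frac1W\Big(\Psi+\frac{2Wq}D\Big)^2 .\qedhere
\]
\end{proof}

For $m=2$ we have $W\ge3E$. This is enough for the subcritical case.

\begin{proposition}\label{sub}
Under the assumptions of Theorem \ref{T5}, every bound state is transversal.
\end{proposition}

\begin{proof}
Here $0<\beta<1$ and $p\le5$, and we take $m=2$. Let $w$ have $k$ zeros. Put $\ell=S^{1-\beta}/\cosh r$ and $\chi=\cosh^{-2}r$. Then $\ell\,\partial_s=\tanh r\,\partial_r$ and
\[
\ell'=\chi-\beta,\qquad\ell^2G=-A_0\chi-A_\infty(1-\chi),\qquad\ell^3G'=2\Lambda\chi-2\beta A_\infty,
\]
where $\Lambda=(1-\beta)A_0+\beta A_\infty=\beta(\la_*-\la)$.

\emph{Step 1. The two ends.} As $r\to0$ and as $r\to\infty$ we have $\ell'\to\sigma$ and $\ell w'/w\to x$, where respectively
\[
(\sigma,x)=(1-\beta,\ \al),\qquad(\sigma,x)=(-\beta,\ -\tfrac\beta2-\nu).
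\]
At both ends $\sigma x>0$, $\ell^2Y\to0$, and
\begin{equation}\label{lim}
\ell^2G\to x(\sigma-x),\quad\ell^3G'\to-2\sigma x(\sigma-x),\quad\frac{\ell^2E}{w^2}\to\sigma x,\quad\frac{\ell^2D}{w^2}\to x(\sigma+2x).
\end{equation}
The errors are $O(r^2)$ and $O(e^{-\delta r})$ respectively, so they are integrable with respect to $ds/\ell=\coth r\,dr$. Also $w^2/\ell=S^{N-2}u^2\cosh r$ is bounded.

\emph{Step 2. A barrier.} We claim that $E>0$ and $3\ell^2E+2\Lambda w^2>0$. If $\Lambda\ge0$, then $\ell^3G'$ is nonincreasing, so $E'$ can only change sign from positive to negative. Since $E>0$ near both ends, the claim follows. If $(N,p,\la)=(2,5,\frac14)$, then $\ell^2G=\frac1{16}=-\Lambda$, and the claim follows from the definition of $E$.

Let $\bar\Psi=-3\ell'E/\ell$. Since $\chi'<0$,
\begin{equation}\label{strict}
\bar\Psi'-G''w^2-\frac{\bar\Psi^2}{3E}=-\frac{3\ell''}\ell E-\frac{(\ell^3G')'}{\ell^3}w^2=-\frac{\chi'}{\ell^3}\big(3\ell^2E+2\Lambda w^2\big)>0 .
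\end{equation}
By \eqref{frame}, the value $\bar\Psi$ corresponds to the direction
\[
(X,Z)=(w',w'')+\frac{E'-\bar\Psi}{2D}\,(w,3w').
\]
By \eqref{lim}, $\ell(E'-\bar\Psi)/(2D)\to\sigma/2$ at both ends. Therefore $\ell X/w\to x+\sigma/2\ne0$ and $\ell Z/X\to x$. Thus $w'/w-Z/X$ is integrable near the ends.

Measure the angle $\theta$ of a vector by writing it as a positive multiple of $(\sin\theta,\cos\theta)$. Let $\theta,\bar\theta,\theta_*$ be the continuous angles of $(v,v')$, $(X,Z)$, $(w,3w')$ which lie in $(0,\pi)$ near $r=0$. Then
\begin{equation}\label{pruf}
\theta'=\cos^2\theta+(G+pY)\sin^2\theta .
\end{equation}
We have $3w'X-wZ=D>0$. This shows that $0<\bar\theta-\theta_*<\pi$. It also shows that, at fixed $s$, the angle $\bar\theta$ has positive derivative with respect to the value $\bar\Psi$. At any point, apply \eqref{ric} to the solution of the linearized equation with data $(X,Z)$ there, and compare with \eqref{strict}. We find that $\bar\theta$ is a strict supersolution of \eqref{pruf}. Consequently, near either end, $F=|vw|\,(v'/v-Z/X)$ satisfies
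\begin{equation}\label{F}
F'>(w'/w-Z/X)\,F .
\end{equation}

\emph{Step 3. Conclusion.} As $r\to0$ we have $F\to0$. By \eqref{F}, $F>0$ near $r=0$, that is, $\theta<\bar\theta$. This inequality then holds everywhere. Near infinity $\theta_*<(k+1)\pi$, and $\theta>(k+1)\pi$ by Lemma \ref{sturm}. Hence
\[
(k+1)\pi<\theta<\bar\theta<(k+2)\pi
\]
there. So $v/w<0$ and $F>0$, and by \eqref{F} the function $F$ stays away from $0$. If $\dot u$ were fast, Step 1 would give $F\to0$. Therefore $\dot u$ is slow and $\dot u/u\to-\infty$.
\end{proof}

\section{Nonexistence}

In this section and the next, $p=2^*-1$, \eqref{range} holds and $u$ is a bound state. Put $\mu=\frac{N-2}2$, so that $\al=\mu$, $\beta=1$ and $p=1+\frac2\mu$. We rescale $s$, $w$ and $v$ by constants:
\[
t=\sqrt\mu\,\log\tanh\frac r2\in(-\infty,0),\qquad w=\big(\mu(\mu+1)\big)^{-\mu/2}S^\mu u,\qquad v=\partial_aw .
\]
Then \eqref{normal} and \eqref{EMQ} hold in the variable $t$, with
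\[
G=V-\mu,\qquad Y=(\mu+1)|w|^{2/\mu},\qquad V(t)=\frac{\la-\frac{N(N-2)}4}{\mu\sinh^2(t/\sqrt\mu)} .
\]
We have $0<V\le\frac1{4t^2}$ and $V'\ge2V/\sqrt\mu$, and all the derivatives of $V$ are positive. With $\kappa=\kappa(w)=\mu(1-|w|^{2/\mu})$,
\begin{equation}\label{crit}
w''+\Big(V+1-\frac{\mu+1}\mu\kappa\Big)w=0,\qquad w'^2=E+(\kappa-V)w^2,\qquad E=\int_{-\infty}^tV'w^2 .
\end{equation}
As $t\to0$ we have $w\sim C|t|^{1/2+\nu}$ and $w'/w=O(1/|t|)$. Let $z_1<\dots<z_k$ be the zeros of $w$, and put $z_0=-\infty$ and $E_i=E(z_i)$. Changing the signs of both $w$ and $v$ if necessary, we assume that $w>0$ on $(z_k,0)$.

\begin{lemma}\label{basic}
We have $|w|<1$, $0<E<V$ and $|z_k|\ge2.4$. Moreover, with $J_0,J_1$ the Bessel functions,
\begin{equation}\label{bessel}
\frac{w'}w\le\frac{J_1(|t|)}{J_0(|t|)}-\frac1{2|t|}\qquad\text{for }|t|<2.4 .
\end{equation}
\end{lemma}

\begin{proof}
As long as $|w|<1$ we have $E<V$. At a first point with $|w|=1$ we would get $w'^2=E-V<0$. This proves the first two assertions.

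The function $\psi=|t|^{1/2}J_0(|t|)$ is positive for $0<|t|<2.4$ and solves $\psi''+(1+\frac1{4t^2})\psi=0$. On $(\max\{z_k,-2.4\},0)$ the function $w'\psi-w\psi'$ is nondecreasing and tends to $0$ as $t\to0$, so it is nonpositive. If $|z_k|<2.4$, it would be positive at $z_k$. The remaining assertions follow.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.} By \cite[Theorem 1.1]{GS} we may assume \eqref{range}. Suppose that $\mu\le2$ and $k\ge1$. Write $z=z_k$ and $E(z)=4\mu d^2$ with $d>0$. For $t\le z$ we have $w'^2\le E(z)+\mu w^2$, and for $t\ge z$ we have $w''\le\mu w$. Hence
\begin{equation}\label{sinh}
|w(t)|\le2d\sinh\big(\sqrt\mu\,|t-z|\big)\qquad\text{for all }t<0 .
\end{equation}
Since $\mu\le2$, we have $2/\sqrt\mu\ge\sqrt\mu$. So if $t<z$ and $|w(t)|>x$, then
\[
V(t)\le V(z)e^{-\sqrt\mu(z-t)}\le V(z)\,d/x .
\]
Therefore
\[
4\mu d^2=\int_0^12x\int_{\{t<z,\ |w|>x\}}V'\,dt\,dx\le2d\,V(z).
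\]
Let $\sigma=|z|/\sqrt\mu$, so that $\sigma>1.69$ by Lemma \ref{basic}. Using \eqref{sinh} and $\sinh\mu\sigma\le\frac\mu2\sinh2\sigma$, we get on $(z,0)$
\[
w\le\frac{\sinh\mu\sigma}{4\mu^2\sinh^2\sigma}\le\frac{\coth\sigma}{4\mu}\le\frac{0.27}\mu<\Big(\frac\mu{\mu+1}\Big)^\mu\qquad\big(\mu=\tfrac12,1,\tfrac32,2\big).
\]
Thus $Y<\mu$ and $w''+w/(4t^2)\ge0$ on $(z,0)$. With $\psi=|t|^{1/2}$, the function $w'\psi-w\psi'$ is then nondecreasing, positive at $z$, and tends to $0$ as $t\to0$. This is a contradiction.\qed

\section{Nondegeneracy}

From now on $N\ge7$, that is, $\mu\ge\frac52$. The aim of this section is to prove:

\begin{proposition}\label{main}
Every bound state is transversal. If it has $k$ zeros, then $\dot u$ has exactly $k+1$ zeros.
\end{proposition}

We first show that $w$ is a chain of separated bumps, uniformly in $k$, $\la$ and $N$. We then carry a barrier for \eqref{ric} from each bump to the next.

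The function $\kappa$ increases with $\mu$, and $\phi(t)=\cosh^{-\mu}(t/\sqrt\mu)$ decreases with $\mu$. Evaluating at $\mu=\frac52$ and $\mu=\infty$, we get
\begin{equation}\label{elem}
\begin{gathered}
\kappa\ge0.6\ \text{ if }w^2\le\tfrac12,\qquad\kappa\ge1.06\ \text{ if }w^2\le\tfrac14,\qquad\kappa w^2\le0.37,\\
\phi(1)^2<\tfrac12,\qquad\int_0^\infty\phi^2\le\frac{3\pi}{16}\sqrt{\frac52}<0.932 .
\end{gathered}
\end{equation}

\begin{lemma}\label{shape}
{\rm(i)} Each nodal interval contains exactly one critical point, so that the critical points satisfy $c_0<z_1<c_1<\dots<z_k<c_k$. If $t'$ lies in the nodal interval of $c_i$ and $t$ lies between $c_i$ and $t'$, then $|w(t')|\le|w(t)|\,\phi(t'-t)$.

{\rm(ii)} For $1\le i\le k$ and $t\in[c_{i-1},c_i]$,
\[
E_i-V(\max\{t,z_i\})\,w^2\le E-Vw^2\le E_i .
\]

{\rm(iii)} We have $w(c_i)^2>1-V(c_i)>\frac12$. The point $t_*\in(z_k,c_k)$ where $w^2=\frac12$ satisfies $|t_*|>1.4$ and $V(t_*)<0.13$.
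\end{lemma}

\begin{proof}
(i) The function $f=(\mu+1)E-Vw^2$ tends to $0$ at $-\infty$, and $f'\ge2V|w|(\sqrt\mu|w|-|w'|)$. Where $f<0$, \eqref{crit} gives $w'^2<\mu w^2$, so $f'>0$. Hence $f\ge0$. For $x=w'/w$, \eqref{crit} now yields
\[
-x'=1-\frac{x^2}\mu+\frac f{\mu w^2}\ge1-\frac{x^2}\mu .
\]
Since $\phi'/\phi$ solves the corresponding equation, (i) follows by comparison.

(ii) Integrate $(E-Vw^2)'=-V(w^2)'$ from $z_i$.

(iii) At $c_i$ we have $\kappa<V$, so $w^2=(1-\kappa/\mu)^\mu\ge1-\kappa>1-V$. The right side of \eqref{bessel} increases with $|t|$. At $|t|=0.9,\ 1.3,\ 1.4$ it is less than $0,\ 0.46,\ 0.6$ respectively. Hence $|c_k|>0.9$, and $V<0.31$ up to $c_k$. At $t_*$ we have $x^2\ge0.6-V$. So $x>0.53$, which gives $|t_*|>1.3$ and $V(t_*)<0.15$. Then $x>0.67$, which gives $|t_*|>1.4$.
\end{proof}

Assume for the moment that $k\ge1$. Define
\[
T_\mu(e)=\int_0^{1/\sqrt2}\frac{dx}{\sqrt{e+\kappa(x)x^2}},\qquad B(t)=\int_{-\infty}^tV''w^2,\qquad j=\frac{V''}{V'}=\frac1{\sqrt\mu}\Big(3\coth\frac{|t|}{\sqrt\mu}-\tanh\frac{|t|}{\sqrt\mu}\Big),
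\]
and put $B_i=B(z_i)$, $j_i=j(z_i)$. Since $j$ is increasing,
\begin{equation}\label{jB}
B_i\le j_iE_i,\qquad V'(t)\ge V'(z_i)e^{j_i(t-z_i)}\quad\text{for }t\ge z_i .
\end{equation}
By Lemma \ref{basic}, $E<V\le0.0435$ on $(-\infty,z_k]$. In particular $T_\mu(E_k)\ge1$ by \eqref{elem}.

\begin{lemma}\label{sep}
Let $1\le\tau\le T_\mu(E_k)$, $L=\tau+0.74$ and $\eta=0.932/L$. Then $|z_k|\ge1.4+\tau$, and for $i<k$ the distance from $c_i$ to the zeros of $w$ is at least $L$. Moreover
\begin{gather}
E_i\le\eta V(z_i),\qquad B_i\le\eta V'(z_i)\qquad(1\le i\le k),\label{eta}\\
B_{i+1}-B_i\ge1.47\,\eta^{-1}j_ie^{j_iL}B_i\qquad(1\le i<k).\label{gain}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{shape}(ii), $w'^2\le E_k+\kappa w^2$ on $[c_0,c_k]$. So a passage between $w=0$ and $w^2=\frac12$ takes time at least $\tau$. This gives $|z_k|\ge1.4+\tau$. For $i<k$ we have $|w|''\ge-1.0435|w|$ on the nodal interval of $c_i$. With Lemma \ref{shape}(iii) this gives
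\begin{equation}\label{cos}
|w(c_i+t)|\ge0.978\cos(1.022\,t)\qquad\text{for }1.022\,|t|\le\pi/2 .
\end{equation}
Thus $w^2>\frac12$ within distance $0.74$ of $c_i$, and the assertion about $L$ follows.

Let $f=V'$ or $f=V''$, and let $i<k$. Since $f$ is convex, $f(c_i+t)+f(c_i-t)$ increases for $t>0$, while $\phi$ decreases. Chebyshev's integral inequality gives
\[
\int_{c_i-L}^{c_i+L}fw^2\le\int_0^L\big(f(c_i+t)+f(c_i-t)\big)\phi(t)^2dt\le\eta\int_{c_i-L}^{c_i+L}f .
\]
On the rest of $(-\infty,z_k]$ we have $w^2\le\phi(L)^2\le\eta$. Summing gives \eqref{eta}. Finally, \eqref{cos} and the convexity of $V''$ give $B_{i+1}-B_i\ge1.47\,V''(c_i)$. Now \eqref{gain} follows from \eqref{jB} and \eqref{eta}.
\end{proof}

We use Lemma \ref{key} with $m=1$. In the present variables
\begin{equation}\label{W}
2W=6E+(\omega-V)w^2,\qquad\omega=3-\frac2\mu+\Big(1-\frac1\mu\Big)\Big(1-\frac2\mu\Big)\kappa\ge2.2,
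\end{equation}
and
\begin{equation}\label{gam}
\gamma D=2w'^2+\Big(\kappa+\big(1+\tfrac2\mu\big)|w|^{2/\mu}-V\Big)w^2>0\qquad\text{for }t\le c_k .
\end{equation}
Let $\bar\kappa(x)$ and $\bar\omega(x)$ be the values of $\kappa$ and $\omega$ at $\min\{x,1/\sqrt2\}$. Given a constant $V_0$, put
\begin{align*}
I_1(\mu,e)&=2e+\int_0^\infty\frac{2e\,dx}{\big(6e+(\bar\omega-6V_0)x^2\big)\sqrt{e+(\bar\kappa-V_0)x^2}},\\
I_2(\mu,e)&=\frac12\int_0^\infty\frac{e\,dx}{\big(e+(\bar\kappa-0.13)x^2\big)^{3/2}} .
\end{align*}
These integrals control the growth of $\Psi$ near a zero of $w$. The next lemma is verified in the Appendix.

\begin{lemma}\label{const}
There are constants $\tau\in[1,T_\mu(E_k)]$, $V_0\le0.023$, $R>0$ and $h\in[0.78,1)$ with the following properties, where $L$ and $\eta$ are as in Lemma \ref{sep}:
\begin{equation}\label{C1}
V(z_k)\le V_0,\qquad V''(c_{k-1})\le\tfrac14(1-h)V_0,
\end{equation}
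and, for $1\le i\le k$,
\begin{gather}
I_1(\mu,E_i)\le R,\qquad I_2(\mu,E_i)\le R,\label{C2}\\
(h-2Rj_i)\,e^{j_iL}>\frac{2R\eta}{1.32\,(1-h)},\label{CA}\\
(h-2Rj_i)\,e^{j_i(\tau-0.57)}>2\eta .\label{CB}
\end{gather}
\end{lemma}

\noindent{\bf Proof of Proposition \ref{main}.} In Steps 1--3 we assume $k\ge1$. Call $\bar\Psi$ a \emph{barrier} on a subinterval of $(-\infty,z_k]$ if $\bar\Psi'\ge V''w^2+\bar\Psi^2/W$ there. If $\zeta>0$ and $\Psi\le\bar\Psi$ at the left end, then both inequalities hold on the whole subinterval. Indeed, the second persists as long as the first does, by \eqref{ric}. At a first zero of $\zeta$, \eqref{frame} and \eqref{gam} would give $Q<0$, and then $\Psi\to+\infty$.

Put $g=(1-h)/h$ and $\var=(1-h)/10$.

\smallskip
\emph{Step 1. The first bump.} Let $0\le i<k$, and put $b=B-B_i$ on $(z_i,c_i]$, with $B_0=0$. Lemma \ref{shape}(i) gives $b\le0.932\,V''w^2$, and so $(1+\var)b\le V''w^2$. By \eqref{C1},
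\begin{equation}\label{over}
\frac{(1+\var)^2b^2}{\frac52V_0w^2}\le\var V''w^2 .
\end{equation}
Since $W\ge w^2$, it follows that $(1+\var)B$ is a barrier on $(-\infty,c_0]$.

As $t\to-\infty$, we have $v/w\to1/a$, and both $w'/w$ and $v'/v$ tend to $\sqrt\mu$. Hence $\zeta\to1/(a\sqrt\mu)>0$, and $Q$ and $\Psi$ are $O(Vw^2)$. By \eqref{ric}, $\Psi\le B+O(V^2w^2)$, which is less than $(1+\var)B$ near $-\infty$. Since $\var<g$, we have proved the case $i=1$ of the following assertion:
\begin{equation}\label{ind}
\zeta>0\ \text{ on }(-\infty,c_{i-1}],\qquad\Psi(c_{i-1})\le B(c_{i-1})+gB_i .
\end{equation}

\emph{Step 2. From one bump to the next.} Assume \eqref{ind} for some $i\le k$. Let $J=[c_{i-1},c_i]$ if $i<k$, and $J=[c_{k-1},z_k]$ if $i=k$. Put
\[
W_0=3E_i+\tfrac12(\omega-6V_0)w^2 .
\]
By \eqref{W} and Lemma \ref{shape}(ii), on $J$ we have $W\ge W_0$ and $w'^2\ge E_i+(\kappa-V_0)w^2$. To the right of $z_i$ we have $E\ge E_i$, and so $W\ge W_0+\frac52V_0w^2$.

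On each side of $z_i$, the part of $J$ where $w^2\ge\frac12$ has length less than $1$, by Lemma \ref{shape}(i) and \eqref{elem}, and $W_0\ge\frac12$ there. On the remaining part we use $|w|$ as the variable of integration. This shows that the integral of $E_i/W_0$ over each side is at most $I_1(\mu,E_i)\le R$. By \eqref{jB}, the integral of $B_i/W_0$ over each side is at most $Rj_i$. As $2Rj_i<h$, the function
\[
\Pi(t)=B_i\Big(h-\int_{c_{i-1}}^t\frac{B_i}{W_0}\Big)^{-1}
\]
is defined on $J$. It solves $\Pi'=\Pi^2/W_0$, with $\Pi(c_{i-1})=(1+g)B_i$.

On $[c_{i-1},z_i]$ the function $\Pi+B-B_i$ lies between $0$ and $\Pi$, so it is a barrier. Therefore $\zeta>0$ up to $z_i$ and
\begin{equation}\label{atz}
\Psi(z_i)\le\Pi(z_i)\le\frac{B_i}{h-Rj_i}.
\end{equation}
Now let $i<k$. On $[z_i,c_i]$, the Cauchy-Schwarz inequality and \eqref{over} give
\[
\frac{\big(\Pi+(1+\var)b\big)^2}W\le\frac{\Pi^2}{W_0}+\var V''w^2 .
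\]
So $\Pi+(1+\var)b$ is a barrier there. Thus $\zeta>0$ up to $c_i$, and
\begin{align*}
\Psi(c_i)-B(c_i)&\le\frac{B_i}{h-2Rj_i}-B_i+\var(B_{i+1}-B_i)\\
&=gB_{i+1}+\frac{2Rj_iB_i}{h(h-2Rj_i)}-(g-\var)(B_{i+1}-B_i).
\end{align*}
Since $g-\var\ge0.9\,g$, the right side is at most $gB_{i+1}$ by \eqref{gain} and \eqref{CA}. This is \eqref{ind} for $i+1$. By induction, $\zeta>0$ on $(-\infty,z_k]$ and \eqref{atz} holds for $i=k$.

\smallskip
\emph{Step 3. The last ascent.} On $[z_k,c_k)$ let $\xi=v/w'$. Then
\begin{equation}\label{coop}
\xi'=Q/w'^2,\qquad Q'=V'ww'\xi,\qquad\xi(z_k)=\zeta(z_k)>0 .
\end{equation}
We claim that there is $t_1\in[z_k,t_*]$ with $Q(t_1)\ge0$ and $\xi>0$ on $[z_k,t_1]$. Suppose not. As long as $\xi>0$ in $[z_k,t_*]$, the function $Z=-2Q/\xi$ is positive and satisfies
\[
Z'=\frac{Z^2}{2w'^2}-V'(w^2)',\qquad Z(z_k)=\Psi(z_k).
\]
On $[z_k,t_*]$ we have $w'^2\ge E_k+(\kappa-0.13)w^2$. So the integral of $B_k/(2w'^2)$ over this interval is at most $j_kI_2(\mu,E_k)\le Rj_k$. Let $\Pi_*$ solve $\Pi_*'=\Pi_*^2/(2w'^2)$ with $\Pi_*(z_k)=B_k/(h-Rj_k)$. Then $0<Z\le\Pi_*\le B_k/(h-2Rj_k)$. In particular $\xi'/\xi$ is bounded, so $\xi>0$ on all of $[z_k,t_*]$. Integrating $Z'\le\Pi_*'-V'(w^2)'$ and using \eqref{eta} and \eqref{jB}, we get
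\begin{equation}\label{Zend}
0<Z(t_*)\le V'(z_k)\Big(\frac\eta{h-2Rj_k}-\int_{z_k}^{t_*}e^{j_k(t-z_k)}(w^2)'\,dt\Big).
\end{equation}
Here $t-z_k\ge\int_0^{w(t)}(E_k+\kappa x^2)^{-1/2}dx$. So the mean of $t-z_k$ with respect to the probability measure $2(w^2)'dt$ is at least
\[
\int_0^{1/\sqrt2}\frac{(1-2x^2)\,dx}{\sqrt{E_k+\kappa x^2}}\ge\tau-\int_0^{1/\sqrt2}\frac{2x\,dx}{\sqrt\kappa}\ge\tau-\frac1{4\sqrt{1.06}}-\frac1{4\sqrt{0.6}}\ge\tau-0.57 .
\]
By Jensen's inequality the integral in \eqref{Zend} is at least $\frac12e^{j_k(\tau-0.57)}$. This contradicts \eqref{CB} and proves the claim.

By \eqref{coop}, $Q$ and $\xi$ are positive on $(t_1,c_k)$. Hence $v>0$ on $[z_k,c_k)$.

\smallskip
\emph{Step 4. The last descent.} Now let $k\ge0$. If $k=0$, then $Q$ and $\xi$ are positive near $-\infty$, and the differential equations in \eqref{coop} again give $v>0$ on $(z_k,c_k)$. In all cases $M>0$ on $(z_k,c_k]$ and $M'(c_k)\ge0$, by \eqref{EMQ}.

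We finish with a linearized form of an argument of Kabeya and Tanaka \cite{KT}. Let
\[
P=Q-\frac{Ev}w=\frac{M'}{p+1}-\frac{w'}wM .
\]
Then
\[
P'=\frac{EM}{w^2},\qquad\Big(\frac M{w^{p+1}}\Big)'=\frac{(p+1)P}{w^{p+1}},\qquad P(c_k)\ge0 .
\]
So on $(c_k,0)$ we have $M>0$, and $P$ is positive and increasing. If $\dot u$ were fast, we would have $M\to0$ and $M'=O(|t|)$ as $t\to0$, and hence $P\to0$. Therefore $\dot u$ is slow. Since $(v/w)'=-M/w^2<0$, we obtain $v/w\to-\infty$.

It remains to count the zeros of $v$. On $(-\infty,z_k]$ we have $2w'v-wv'=D\zeta>0$. So $v(z_i)\ne0$, and $v/w^2$ is strictly monotone on each of the first $k$ nodal intervals. On the last one $v/w$ is strictly monotone. By Lemma \ref{sturm}, $v$ has exactly $k+1$ zeros.\qed

\section{Existence and uniqueness}

{\bf Proof of Theorem \ref{T2}.} By Propositions \ref{main} and \ref{shoot}, the radial solutions with $u(0)>0$ are the functions $u_k=u(\cdot,a_k)$, and $u_k$ has $k$ zeros. By \cite[Theorem 1.3]{GS} there are infinitely many radial solutions. So every $k$ occurs and $a_k\to\infty$.\qed

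\medskip
\noindent{\bf Proof of Theorem \ref{T3}.} We decompose into spherical harmonics, as in \cite{GS2} and \cite{DIP}. With $u=u_k$, the linearized operator acts on harmonics of degree $l$ as
\[
\mathcal L_l=-\partial_r^2-(N-1)\coth r\,\partial_r+\frac{l(l+N-2)}{S^2}-\la-p|u|^{p-1}.
\]
Its essential spectrum starts at $\nu^2>0$. By Sturm's oscillation theorem, its number of negative eigenvalues is the number of zeros in $(0,\infty)$ of the regular solution of $\mathcal L_lf=0$.

For $l=0$ this solution is $\dot u$. By Proposition \ref{main} it has $k+1$ zeros and is not in $L^2(\bn)$.

For $l=1$ it is $\partial_ru$, which decays like $e^{-(\rho+\nu)r}$. It gives the $N$ elements of the kernel that come from translations. Since $\la>0$, every critical point of $u$ is a strict local maximum of $|u|$. So $\partial_ru$ has exactly $k$ zeros in $(0,\infty)$.

For $l\ge2$, in the variables of Section 4, the quadratic form of $\mathcal L_l$ is a positive multiple of
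\[
\int_{-\infty}^0\Big(f'^2-Vf^2+\frac{(\mu+l)^2-(\mu+1)(\mu+2)|w|^{2/\mu}}\mu\,f^2\Big)dt .
\]
This is positive for $f\not\equiv0$, by $|w|<1$, $V\le\frac1{4t^2}$ and Hardy's inequality. Thus the kernel has dimension $N$, and the Morse index is $(k+1)+Nk$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{T5}.} As $a\to\infty$, the functions $a^{-1}u(a^{-(p-1)/2}r,a)$ converge locally in $C^1$ to the regular radial solution of the Lane-Emden equation in $\mathbb R^N$. For subcritical $p$ it is classical that this solution has infinitely many zeros. So $n(a)\to\infty$, and the theorem follows from Propositions \ref{sub} and \ref{shoot}.\qed

\medskip
To justify the remark made after Theorem \ref{T5}, note that
\[
4\beta(\la_*-\la)=4\nu^2\beta+(N-2)^2(1-\beta)-\beta^3-(1-\beta)^3 .
\]
Let $N\ge3$. The right side is positive if $\nu\ge\frac12$, that is, if $\la\le\frac{N(N-2)}4$. For any $\nu$ it is concave in $\beta$, and it is nonnegative at $\beta=0$ and at $\beta=1-\frac1N$. The latter value corresponds to $p=\frac{N+3}{N-1}$.

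\medskip
\noindent{\bf Proof of Theorem \ref{T4}.} We may assume $N:=n_1\ge n_2$. Away from the great sphere $\{\theta=\frac\pi2\}$, the round metric is
\[
d\theta^2+\sin^2\theta\,g_{\mathbb S^{N-1}}+\cos^2\theta\,g_{\mathbb S^{n_2-1}}=\cos^2\theta\,\big(g_{\bn}+g_{\mathbb S^{n_2-1}}\big),\qquad\cosh r=\frac1{\cos\theta}.
\]
By conformal covariance, an invariant function $U$ solves \eqref{Yam} there if and only if $u=(\cosh r)^{-(n-2)/2}U$ is a radial solution of $-\Delta_{\bn}u-\la u=|u|^{p-1}u$, with
\[
p=\frac{n+2}{n-2}\le\frac{N+3}{N-1},\qquad\la=\frac{(N-1)^2-(n_2-2)^2}4 .
\]
Here $\rho+\nu=\frac{n-2}2$. So $U\not\equiv0$ is bounded if and only if $u$ or $-u$ is a bound state. In that case $U$ extends to a solution on $\mathbb S^n$, because the omitted sphere has codimension $n_2\ge2$. In the same way, an invariant solution of the linearized equation on $\mathbb S^n$ gives a radial solution of the linearized equation on $\bn$ which is $O(e^{-\rho r})$. If $N\ge3$, then \eqref{star} holds. If $N=2$, then $(N,p,\la)=(2,5,\frac14)$. In both cases Theorem \ref{T5} applies.\qed

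\section{Appendix}

We prove Lemma \ref{const}. Since $2\mu$ is an integer, $\mu$ lies in one of the intervals $[\mu_-,\mu_+]$ below. We take the constants from the corresponding row.
\[
\begin{array}{c|cccccc|ccc}
[\mu_-,\mu_+]&\tau&e_0&V_0&j_+&R&h&T_{\mu_+}(e_0)&I_1(\mu_-,e_0)&I_2(\mu_-,e_0)\\\hline
\{5/2\}&3.70&0.00014&0.0007&1.273&0.370&0.97&3.77&0.36&0.33\\
{[3,4]}&2.80&0.0011&0.005&1.192&0.355&0.90&2.85&0.35&0.32\\
{[4,9]}&2.25&0.0037&0.020&1.106&0.340&0.86&2.31&0.33&0.30\\
{[9,\infty]}&1.95&0.0078&0.023&0.972&0.305&0.78&2.00&0.30&0.27
\end{array}
\]
The last three columns are rounded to two decimals. We use only the inequalities
\begin{equation}\label{num}
T_{\mu_+}(e_0)>\tau,\qquad I_1(\mu_-,e_0)\le R,\qquad I_2(\mu_-,e_0)\le R .
\end{equation}
The integrands of $I_1$ and $I_2$ are $O(x^{-3})$ at infinity, and all the integrands are elementary and piecewise monotone, so \eqref{num} can be checked by upper and lower Riemann sums. For $\mu=\infty$ we read $\kappa(x)=\log x^{-2}$.

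\smallskip
\emph{The bounds $T_\mu(E_k)\ge\tau$ and $E_k\le e_0$.} Let
\[
\bar V(x)=\frac1{4\mu_+\sinh^2(x/\sqrt{\mu_+})},\qquad\bar e(x)=\frac{0.932}{x+0.74}\,\bar V(1.4+x),
\]
with $\bar V(x)=1/(4x^2)$ if $\mu_+=\infty$. Then $V(t)\le\bar V(|t|)$. Put $\tau'=T_\mu(E_k)\ge1$. Lemma \ref{sep}, applied with $\tau'$, gives $E_k\le\bar e(\tau')$. Since $T_\mu(e)$ decreases in both $\mu$ and $e$,
\begin{equation}\label{fix}
\tau'\ge T_{\mu_+}(\bar e(\tau')).
\end{equation}
For $x\ge1$ we have $\bar e(x)\le0.024$ and $0<-\bar e'(x)/\bar e(x)<2$. For $e\le0.024$, \eqref{elem} gives
\[
-e\,T_{\mu_+}'(e)=\frac12\int_0^{1/\sqrt2}\frac{e\,dx}{(e+\kappa x^2)^{3/2}}\le\frac1{4\sqrt{e+0.265}}+1.08\,e<\frac12 .
\]
Hence $x-T_{\mu_+}(\bar e(x))$ is increasing on $[1,\infty)$. In each row $\bar e(\tau)\le e_0$, so by \eqref{num} this function is negative at $\tau$. By \eqref{fix}, $\tau'>\tau$. Consequently $E_k\le\bar e(\tau)\le e_0$.

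\smallskip
\emph{Proof of \eqref{C2}.} Both integrals decrease with $\mu$. They increase with $e$, as one sees by replacing $x$ with $\sqrt e\,x$. So \eqref{C2} follows from \eqref{num}.

\smallskip
\emph{Proof of \eqref{C1}.} In each row $V(z_k)\le\bar V(1.4+\tau)\le V_0$. By Lemma \ref{sep}, $|c_{k-1}|\ge d:=2\tau+2.14$. Therefore
\[
V''(c_{k-1})\le\frac{f(d/\sqrt\mu)}{4d^4},\qquad f(x)=\frac{4x^4}{\sinh^2x}+\frac{6x^4}{\sinh^4x}.
\]
The function $f$ decreases for $x\ge2$, so in the first three rows we may replace $\mu$ by $\mu_+$. In the last row we use $f\le6.4$, which follows from $\sinh^2x\ge x^2+\frac13x^4+\frac2{45}x^6$. The resulting bounds, in the second column of the next table, are less than $\frac14(1-h)V_0$.

\smallskip
\emph{Proof of \eqref{CA} and \eqref{CB}.} The function $x(3\coth x-\tanh x)$ is increasing, so $j(t)$ decreases with $\mu$. Evaluating $j$ at $\mu=\mu_-$ and $|t|=1.4+\tau$, we get $2/\sqrt{\mu_+}\le j_i\le j_+$. On this interval the left sides of \eqref{CA} and \eqref{CB} are positive and log-concave functions of $j_i$, so it suffices to evaluate them at the endpoints. The table gives lower bounds for the left sides and upper bounds for the right sides.
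\[
\begin{array}{c|c|cc|cc}
[\mu_-,\mu_+]&V''(c_{k-1})\le&\text{left of \eqref{CA}}&\text{right}&\text{left of \eqref{CB}}&\text{right}\\\hline
\{5/2\}&3.8\cdot10^{-6}&7.9&3.93&1.4&0.42\\
{[3,4]}&1.1\cdot10^{-4}&3.6&1.42&0.76&0.53\\
{[4,9]}&6.6\cdot10^{-4}&2.9&1.15&0.69&0.63\\
{[9,\infty]}&1.21\cdot10^{-3}&0.78&0.73&0.71&0.70
\end{array}
\]
This completes the proof of Lemma \ref{const}.\qed

\end{document}
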